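# A short proof of Gismatullin's theorem on boundedly simple groups of tree automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gismatullin proved that Tits' simple group of colour-preserving automorphisms of a tree is boundedly simple only when the tree is a uniformly subdivided biregular tree, and that it is then 8-boundedly simple. We give a short elementary proof. The main step is that the words read along translation axes commute, because there are too few products of two palindromes. We also lower the constant from 8 to 4 and show that 4 is optimal for every biregular tree.

## 1. Introduction

A group is *$N$-boundedly simple* if, for each $s\ne1$, every element is a product of at most $N$ conjugates of $s^{\pm1}$. It is *boundedly simple* if this holds for some $N$.

Let $A$ be a tree, not necessarily locally finite, and let $f$ be any colouring of its vertices. Write $\mathrm{Aut}_f(A)$ for the group of colour-preserving automorphisms. Write $\mathrm{Aut}_f^+(A)$ for the normal subgroup generated by those that fix some edge pointwise.

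For cardinals $n,m\ge3$, let $A_{n,m}$ be the biregular tree. Its vertices have type 0 (degree $n$) or type 1 (degree $m$), and adjacent vertices have different types. Let $\Gamma_{n,m}$ be its group of type-preserving automorphisms. The *uniform subdivision* $A_{n,m}^{(k)}$ is obtained by replacing each edge with a path of length $k\ge1$. The *level* of one of its vertices is the distance to the nearest vertex of type 0.

**Theorem 1.** *Suppose that $G=\mathrm{Aut}_f^+(A)$ is nontrivial and boundedly simple.*

*(a) $G$ fixes a vertex, or fixes an end, or leaves invariant a subtree isomorphic to some $A_{n,m}^{(k)}$. In the last case, the $G$-orbits of vertices in that subtree are exactly the levels.*

*(b) If $G$ leaves invariant no nonempty proper subtree and no end, then $A\cong A_{n,m}^{(k)}$, $G\cong\Gamma_{n,m}$, and $G$ is 4-boundedly simple.*

With 8 in place of 4, this is the main theorem of Gismatullin [Gi].

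### Previous proofs

The proof in [Gi] classifies the colour patterns of products of rotations and translations. It bounds a combinatorial invariant of these patterns by induction, deduces a forbidden configuration, and then reconstructs the tree through six claims. The bound 8 uses Tits' independence property and his commutator lemma. Gismatullin remarks that he does not expect 8 to be sharp. I know of no earlier improvement.

Biregularity also follows from general theorems on quasimorphisms.

* For locally finite trees, one can use Caprace and Fujiwara [CF, Theorem 1.8], which rests on the Bestvina–Fujiwara construction.
* For arbitrary trees, the most direct earlier route I know is Theorem 1 of Iozzi, Pagliantini and Sisto [IPS]. Consider a minimal action with no fixed end on a tree whose degrees are all at least 3. Their theorem says that either the action is transitive on paths of each length, up to vertex type, or there are infinitely many independent quasimorphisms.

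The theorem of [IPS] gives more than biregularity. However, the part needed for biregularity already splits into six cases (their 1a–1c and 2a–2c), according to which orbits of segments can be concatenated. It then needs explicit words with small overlaps and estimates on cancellation.

### What is new

We prove biregularity with three short lemmas (Section 3). Counting palindromes shows that a certain semigroup of words is commutative. It follows that the sequence of orbits along a path depends only on its first edge, and this determines the tree. There is no case analysis of configurations and no construction of special words. No cancellation occurs in the products of words.

The upper bound (Section 4) uses neither the independence property nor Tits' simplicity theorem, and it gives the constant 4. Section 6, which is not needed for Theorem 1, shows that 4 is optimal and recovers Gismatullin's extension to other groups.

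The only result we quote is the following classical fact, which [Gi] also uses.

**Fact** (Tits [Ti, Proposition 3.4]). *A group that acts on a tree and contains no translation leaves invariant a vertex, an unoriented edge, or an end.*

Several ingredients are known ideas, although we prove everything we use.

* Lemma 3 uses Brooks' counting quasimorphisms [Br], in the form for trees due to Monod and Shalom (see [IPS]). The principle that a non-reversible axis gives an unbounded quasimorphism appears in [BF] and [CFL].
* Products of two palindromes were counted by Kemp [Ke]; see also [GSS].
* Composing two flips to get a translation is the "double skewering" argument of [CS].
* Lemma 6 is well known [GNS] and is also used in [Gi].

## 2. Notation

From now on edges are oriented, and $\bar e$ is the reverse of $e$. Paths do not backtrack, and $[x,y]$ is the path from the vertex $x$ to the vertex $y$.

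For distinct edges, write $e<e'$ if some path has first edge $e$ and last edge $e'$. Let $[e,e')$ be that path without its last edge. The relation $<$ is transitive and invariant under automorphisms, and
$$e<e'\iff \bar e'<\bar e .$$

An automorphism $g$ is a *translation* if $e<ge$ for some edge $e$. The paths $g^i[e,ge)$, $i\in\mathbb Z$, then form a line, the *axis* of $g$. The *length* of $g$ is the length of $[e,ge)$. These are the usual notions. Note that $e<ge$ implies $\bar e<g^{-1}\bar e$.

We say that $g$ *flips* $e$ if $e<g\bar e$. If $e\le e'$, $a$ flips $e'$, and $b$ flips $\bar e$, then
$$e\le e'<a\bar e'\le a\bar e<abe. \tag{1}$$
So $ab$ is a translation whose axis contains the path from $e$ to $e'$.

A *quasimorphism* on a group $G$ is a function $q\colon G\to\mathbb R$ such that $|q(gh)-q(g)-q(h)|\le D$ for a constant $D$ and all $g,h$. This gives $|q(1)|\le D$, then $|q(g)+q(g^{-1})|\le2D$, and then $|q(gsg^{-1})-q(s)|\le4D$. So $q$ is bounded on any product of finitely many conjugacy classes. In particular, **every quasimorphism on a boundedly simple group is bounded.**

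## 3. The tree is biregular

**Proposition 2.** *Let $G$ act on a tree $A$ and contain a translation. Suppose that every quasimorphism on $G$ is bounded. Then the union $T$ of the axes of the translations in $G$ is a $G$-invariant subtree. Either $T$ is a line, or $T\cong A_{n,m}^{(k)}$ and each level lies in a single $G$-orbit.*

We keep these hypotheses throughout the section. Label each edge $e$ by its orbit $Ge$. Each path is then labelled by a word, and $G$ preserves labels. For a word $w$, let $\bar w$ be obtained by reading $w$ backwards and replacing each letter $Ge$ by $G\bar e$. Thus reversing a path changes its label from $w$ to $\bar w$. Call $w$ a *palindrome* if $\bar w=w$.

Put
$$S_e=\{g\in G: e<ge\}.$$
This set is nonempty exactly when $e$ is an edge of $T$. For $g\in S_e$, let $W_e(g)$ be the label of $[e,ge)$. If $g,h\in S_e$, then $e<ge<ghe$, so
$$gh\in S_e\quad\text{and}\quad W_e(gh)=W_e(g)\,W_e(h). \tag{2}$$

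**Lemma 3.** *If $g\in S_e$ and $w=W_e(g)$, then $\bar w$ is a cyclic shift of $w$.*

*Proof.* Let $c(x,y)$ be the number of subpaths of $[x,y]$ labelled $w$, overlaps allowed. Put $\varphi(x,y)=c(x,y)-c(y,x)$. Cutting a path at a vertex destroys fewer than $|w|$ such subpaths in each direction. Hence
$$|\varphi(x,y)-\varphi(x,p)-\varphi(p,y)|\le|w|\qquad\text{for }p\in[x,y].$$
Given vertices $x,y,z$, apply this to the three paths joining them, with $p$ their common vertex. Since $\varphi$ is antisymmetric, we get
$$|\varphi(x,z)-\varphi(x,y)-\varphi(y,z)|\le3|w|.$$

Let $o$ be the initial vertex of $e$. As $\varphi$ is $G$-invariant, $h\mapsto\varphi(o,ho)$ is a quasimorphism, so it is bounded. The path $[o,g^jo]$ has label $w^j$, so $c(o,g^jo)\ge j$. Therefore $c(g^jo,o)>0$ for large $j$. This says that $\bar w$ occurs in $w^j$, so it is a cyclic shift of $w$. ∎

**Lemma 4.** *If $g,h\in S_e$, then $W_e(g)W_e(h)=W_e(h)W_e(g)$.*

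*Proof.* Call the two sides $u$ and $v$. They have the same length $\ell$. Suppose $u\ne v$. Concatenating $2j$ blocks, each equal to $u$ or $v$, gives $2^{2j}$ distinct words.

By (2) and Lemma 3, each such word can be written $w=ab$ with $\bar w=ba$ and $0\le|a|<2j\ell$. Since also $\bar w=\bar b\bar a$, both $a$ and $b$ are palindromes. Once $|a|$ is fixed, $w$ is therefore determined by the second half of $a$ and the first half of $b$, middle letters included. These occupy a fixed interval of at most $j\ell+1$ positions, which meets at most $j+1$ blocks. Hence
$$2^{2j}\le 2j\ell\cdot2^{j+1},$$
which is false for large $j$. ∎

**Lemma 5.** *If $e\le e'$ are edges of $T$, then the path in $A$ with first edge $e$ and last edge $e'$ is an initial segment of $[e,ge)$ for some $g\in S_e$.*

*Proof.* By (1), it suffices to show that each edge $d$ of $T$ is flipped by an element of $G$. Take $h\in S_d$. The word $W_d(h)$ contains the letter $Gd$, so by Lemma 3 it also contains $G\bar d$. This word labels $[hd,h^2d)$, so that path contains an edge $a\bar d$ with $a\in G$. Then $d<hd\le a\bar d$. ∎

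*Proof of Proposition 2.* Clearly $T$ is $G$-invariant and has no leaves. Any two of its edges, suitably oriented, satisfy $e\le e'$. By Lemma 5 they lie on a common axis, so $T$ is a subtree.

*Two paths in $T$ with the same length and the same first edge $e$ have the same label.* Indeed, by Lemma 5 their labels are prefixes of some $W_e(g)$ and $W_e(h)$. By Lemma 4, both are then prefixes of $W_e(g)W_e(h)$.

Call a vertex a *branch vertex* if its degree in $T$ is at least 3. *Two paths in $T$ with the same length that start at the same branch vertex have the same label*, because they can be extended backwards by a common edge.

If there is no branch vertex, then $T$ is a line. Otherwise there are at least two, since a translation fixes no vertex. Choose distinct branch vertices $x,y$ at minimal distance $k$, and let $n,m$ be their degrees in $T$.

Every path of length $k$ in $T$ that starts in $Gx$ has the label of $[x,y]$. It therefore passes through vertices of degree 2 and ends in $Gy$. The same holds with $x$ and $y$ exchanged. Moving outwards from $x$, we thus meet branch vertices exactly every $k$ steps, alternately in $Gy$ and $Gx$. So $T\cong A_{n,m}^{(k)}$, with $x$ of type 0. Each subdivided edge, read from its vertex of type 0, has the label of $[x,y]$. Hence each level lies in one orbit. ∎

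## 4. Four conjugates suffice

Let $\Gamma=\Gamma_{n,m}$ act on $A_{n,m}$. A type-preserving isomorphism between two paths extends to the whole tree, one layer of neighbours at a time. So:

**(H)** *$\Gamma$ is transitive on the paths of a given length whose initial vertices have a given type.*

Translations in $\Gamma$ have even length. For even $\ell\ge2$, let $C_\ell$ be the set of translations of length $\ell$ in $\Gamma$. It is closed under inversion, and it is nonempty by (H).

**Lemma 6.** *$C_\ell$ is a single conjugacy class of $\Gamma$.*

*Proof.* Let $g,h\in C_\ell$. Apply (H) to segments of length $\ell+1$ of their axes. After conjugating $h$, we may assume that $e<ge=he$ for some edge $e$.

Delete the edges $e$ and $ge$, and let $X$ be the component between them. The tree consists of the disjoint subtrees $g^iX$, $i\in\mathbb Z$, with $g^iX$ joined to $g^{i+1}X$ by the edge $g^{i+1}e$. The same holds for $h$. Since $ge=he$, the bijection $g^ix\mapsto h^ix$ ($x\in X$, $i\in\mathbb Z$) respects the joining edges, so it is an automorphism. It fixes $X$, so it lies in $\Gamma$, and it conjugates $g$ to $h$. ∎

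**Lemma 7.** *Every $s\ne1$ in $\Gamma$ flips an edge, and some product of two conjugates of $s$ is a translation.*

*Proof.* Take a vertex $x$ with $sx\ne x$. As $x$ has degree at least 3, some edge $e$ ends at $x$ and starts outside $[x,sx]\cup[x,s^{-1}x]$. Then $e$, $[x,sx]$ and $s\bar e$ form a path, so $s$ flips $e$.

Let $d<e$ be an edge immediately preceding $e$. Then $d<e<s\bar e<s\bar d$, so $s$ flips $d$. By (H), $d$ and $\bar e$ lie in the same orbit. So a conjugate $s'$ of $s$ flips $\bar e$, and $ss'$ is a translation by (1). ∎

**Lemma 8.** *$C_\ell C_\ell=\Gamma$ for every even $\ell\ge2$.*

*Proof.* Clearly $1\in C_\ell C_\ell$. Let $h\ne1$, and let $e$ be an edge flipped by $h$. Choose $d<e$ such that $[d,e)$ has length $\ell$. Let $P$ be the path with first edge $d$ and last edge $h\bar e$. Since $h$ preserves types, $P$ has length $\ell+2r$ for some integer $r\ge1$.

Take $t\in C_\ell$. Choose a vertex $z$ at distance $r$ from its axis, of the same type as the initial vertex of $P$. This is possible because the axis has vertices of both types and all degrees are at least 3. The path $[z,tz]$ has length $\ell+2r$, and $t$ maps its first edge to the reverse of its last edge.

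By (H), after conjugating $t$ we may assume that this path is $P$. Then $td=he$. So $h^{-1}t$ maps $d$ to $e$, and hence lies in $C_\ell$. Thus $h=t\,(h^{-1}t)^{-1}\in C_\ell C_\ell$. ∎

**Proposition 9.** *$C^4=\Gamma_{n,m}$ for every nontrivial conjugacy class $C$ of $\Gamma_{n,m}$.*

*Proof.* By Lemmas 6 and 7, $C^2$ contains some $C_\ell$. Apply Lemma 8. ∎

In particular $\Gamma_{n,m}$ is simple. It therefore equals its nontrivial normal subgroup $\mathrm{Aut}^+(A_{n,m})$, which is thus 4-boundedly simple.

## 5. Proof of Theorem 1

(a) Suppose that $G$ fixes no vertex and no end. Its generators fix vertices, so $G$ preserves each class of the bipartition of $A$. It therefore leaves no unoriented edge invariant either. By the Fact, $G$ contains a translation, and Proposition 2 applies.

The group $G$ is infinite and simple, so it has no subgroup of index 2. Hence $T$ is not a line, since otherwise $G$ would fix both of its ends. So $T\cong A_{n,m}^{(k)}$. For the same reason, $G$ does not exchange the two types of branch vertices. It therefore preserves levels, and by Proposition 2 the levels are its orbits.

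(b) Since $G$ is nontrivial, $A$ is not a single vertex, so by hypothesis $G$ fixes no vertex. By (a), $A\cong A_{n,m}^{(k)}$ and the $G$-orbits are the levels. Let $\Gamma\cong\Gamma_{n,m}$ be the group of level-preserving automorphisms of $A$. As $f$ is constant on $G$-orbits,
$$G\le\Gamma\le\mathrm{Aut}_f(A).$$
So $G$ is a nontrivial normal subgroup of $\Gamma$. By Proposition 9, $G=\Gamma$, and $G$ is 4-boundedly simple. ∎

## 6. Two complements

### The constant 4 is optimal

**Proposition 10.** *For all cardinals $n,m\ge3$, the group $\Gamma_{n,m}$ is not 3-boundedly simple.*

*Proof.* Call $x$ a *boundary vertex* of an automorphism that fixes $x$ and moves a neighbour of $x$. Suppose that $a$ and $b$ have nonempty disjoint fixed subtrees, at distance $r$. The shortest path from $\mathrm{Fix}(b)$ to $\mathrm{Fix}(a)$ joins a boundary vertex of $b$ to a boundary vertex of $a$. Applying (1) to its first and last edges shows that $ab$ is a translation of length $2r$.

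Fix a vertex $v$ of type 0. Let $s$ be an involution that exchanges two branches at $v$ and fixes everything else. Let $h$ fix exactly $v$ and its neighbours; such an $h$ exists because $m\ge3$. Boundary vertices of conjugates of $s$ have type 0, and those of conjugates of $h$ have type 1.

Suppose that $h=s_1s_2s_3$, where each $s_i$ is trivial or conjugate to $s$. Then
$$s_1s_2=hs_3,\qquad s_2s_3=s_1h,\qquad s_3s_1=(s_3hs_3^{-1})s_2.$$
Each right-hand side either fixes a vertex or is a translation of length $2\bmod4$. If two of the $s_i$ had disjoint fixed subtrees, the corresponding left-hand side would be a translation of length $0\bmod4$. So the three subtrees $\mathrm{Fix}(s_i)$ meet pairwise. Being subtrees of a tree, they have a nonempty intersection $F$, and $F\subseteq\mathrm{Fix}(h)$.

If $F$ contained a neighbour $y$ of $v$, then every $s_i$ would fix all neighbours of $y$, since $y$ has type 1. So would $h$, which is false. Hence $F=\{v\}$.

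Each $s_i$ acts on the neighbours of $v$ trivially or by a transposition, and the product of these three permutations is trivial. So either all three are trivial, or one is trivial and the other two are equal. As $n\ge3$, some neighbour of $v$ lies in $F$, a contradiction. ∎

### Other groups

Gismatullin also treats the class $\mathcal K$ of groups $G$ such that $G$ and each of its subgroups of index 2 is a product of finitely many of its own conjugacy classes and a finite set. By Section 2, none of these groups has an unbounded quasimorphism. So the following corollary applies to every $G\in\mathcal K$.

**Corollary 11.** *Let $G$ act on a tree. Suppose that neither $G$ nor any subgroup of index 2 has an unbounded quasimorphism. Then $G$ leaves invariant a vertex, an unoriented edge or an end, or it has a smallest nonempty invariant subtree, which is isomorphic to some $A_{n,m}^{(k)}$.*

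*Proof.* By the Fact, we may assume that $G$ contains a translation, so Proposition 2 applies. Every nonempty invariant subtree contains every axis, so $T$ is the smallest one. If $T$ were a line, signed translation length would be an unbounded homomorphism on the subgroup that preserves its orientation. That subgroup has index at most 2, so this is impossible. ∎

The edge alternative is needed when inversions are allowed, as $\mathbb Z/2$ acting on a single edge shows.
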